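\documentclass{amsart}

\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}^{s,p}_0}
\newcommand{\D}{\mathcal{D}^{s,p}_0}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\oB}{\overline{B}}

\title[Uniform interpolation estimates]{A note on uniform interpolation estimates\\ for homogeneous Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco and Salort proved that, for test functions on a bounded Lipschitz set or a convex cone, the Sobolev--Slobodecki\u{\i} norm and the real interpolation norm are equivalent, with a constant independent of the order $0<s<1$. We determine all the open sets with this property. For each $1<p<\infty$, we give a necessary and sufficient condition in terms of first order capacities. The property holds for all $p$ if and only if the volumes of the tubular neighborhoods of the complement are doubling in the logarithmic scale. This class contains every convex set, and also some sets obtained by removing a Cantor set of measure zero from a cube.
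\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let $\Omega\subset\R^N$ be open, $1<p<\infty$ and $0<s<1$. Two natural norms of order $s$ on $C^\infty_0(\Omega)$ are
\[
[u]_{W^{s,p}(\R^N)}=\left(\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy\right)^{\frac1p}
\]
and
\[
\|u\|_{\X(\Omega)}=\left(\int_0^{\infty}\left(\frac{K_\Omega(t,u)}{t^s}\right)^p\frac{dt}{t}\right)^{\frac1p},\qquad
K_\Omega(t,u)=\inf_{v\in C^\infty_0(\Omega)}\Big\{\|u-v\|_{L^p}+t\,\|\nabla v\|_{L^p}\Big\}.
\]
The corresponding completions are denoted by $\D(\Omega)$ and $\X(\Omega)$. The first is the energy space of nonlocal Dirichlet problems. The second inherits by interpolation the estimates known for $s=0$ and $s=1$.

Brasco and Salort \cite{BS} showed that the second norm always controls the first, and that the converse can fail. Their main positive result is the estimate
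\begin{equation}\label{U}\tag{$\mathrm{U}_p$}
\|u\|^p_{\X(\Omega)}\le C\,[u]^p_{W^{s,p}(\R^N)}\qquad\text{for all $0<s<1$ and all $u\in C^\infty_0(\Omega)$},
\end{equation}
with $C$ \emph{independent of $s$}. They prove it for bounded convex sets (with $C$ depending on the eccentricity), for convex cones and for bounded Lipschitz sets, see \cite[Theorem 4.7, Corollary 4.8, Theorem 4.10]{BS}. The independence of $s$ is what allows one to transfer estimates from one space to the other with the correct behavior as $s\searrow0$ and $s\nearrow1$.

For a fixed $s$, rougher sets have been studied. Bechtel and Egert \cite{BE} and Cao, Yang and Zhang \cite{CYZ} identify the interpolation space, also for mixed boundary conditions, under Ahlfors regularity assumptions on the boundary. Counter-examples in the Hilbertian case are given in \cite{CHM}. There are also abstract criteria for the interpolation of subspaces at a given parameter, due to Ivanov and Kalton \cite{IK} in codimension one and to Asekritova, Cobos and Kruglyak \cite{ACK} for complemented subspaces. We know of no earlier characterization of \eqref{U}.

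\subsection{Aims}
We remove all assumptions on $\Omega$ and answer the following question:
\vskip.2cm
\centerline{\it for which open sets does \eqref{U} hold?}
\vskip.2cm
Let $F=\R^N\setminus\Omega$. A natural guess is the exterior density condition
\begin{equation}\label{density}
|F\cap B_r(x)|\ge c\,r^N\qquad\text{for all }x\in F,\ r>0.
\end{equation}
Another is that \eqref{U} holds as soon as the two norms are equivalent for each single $s$. Both guesses are wrong: the first is too restrictive, the second too generous.

\subsection{Results}
For a compact set $E\subset\R^N$ and $t>0$, we put
\[
V_t(E)=\big|\{y:\mathrm{dist}(y,E)<t\}\big|,\qquad
\CC_t(E)=\inf\left\{\int_{\R^N}\big(|\varphi|^p+t^p\,|\nabla\varphi|^p\big)\,dx\ :\ \varphi=1\text{ near }E\right\},
\]
where $\varphi$ is Lipschitz with compact support. For $r>0$ and $0<\delta<1$, we also put
\[
\QQ_{r,\delta}(E)=\CC_{\delta r}(E)+\delta^p\,\CC_{r/\delta}(E).
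\]
We write $\cp_p(E,G)$ for the usual $p-$capacity of $E$ relative to an open set $G\supset E$. Our results are the following.
\begin{itemize}
\item[1.] For every $1<p<\infty$ and every open set, \eqref{U} holds \emph{if and only if} there is $A\ge1$ such that
\begin{equation}\label{C}\tag{$\mathrm{C}_p$}
\QQ_{r,\delta}(F\cap E)\le A\,\Big(\QQ_{r,\delta^2}(F\cap\overline G)+r^p\,\cp_p(E,G)\Big)
\end{equation}
for all $r>0$, $0<\delta<1$, all bounded open sets $G\subset\R^N$ and all compact sets $E\subset G$ (Theorem \ref{thm:general}). The parameter $s$ does not appear in this condition.
\vskip.2cm
\item[2.] The estimate \eqref{U} holds for every $1<p<\infty$ \emph{if and only if} there is $A\ge1$ such that
\begin{equation}\label{V}\tag{V}
V_{\delta r}\big(F\cap\oB_r(x)\big)\le A\,V_{\delta^2r}\big(F\cap\oB_{2r}(x)\big)\qquad\text{for all }x\in F,\ r>0,\ 0<\delta<1.
\end{equation}
The same condition characterizes \eqref{U} for a single $p$, if $p>N$ or, more generally, if $F$ is uniformly $p-$fat (Theorem \ref{thm:volume}).
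\vskip.2cm
\item[3.] On all convex sets, \eqref{U} holds with $C=C(N,p)$ (Corollary \ref{coro:convex}). It also holds on a cube deprived of a suitable Cantor set of measure zero and positive capacity (Example \ref{exa:good}). For another Cantor set, the norms are equivalent for all $s$ and $p$, but \eqref{U} fails for every $p$ (Example \ref{exa:bad}).
\vskip.2cm
\item[4.] For $1<p<N$, it is not enough to test \eqref{C} on the pairs formed by a ball and its double (Proposition \ref{prop:balls}). We leave open whether such pairs are enough for $p=N$.
\end{itemize}

\begin{rem}
The main point is the necessity of the two conditions. Its first step, Proposition \ref{prop:three}, is akin to the averaging argument by which Ivanov and Kalton obtain a three-term inequality in \cite[Lemma 2.2]{IK}. Here the codimension is infinite and the dependence on $s$ has to be tracked. The passage from condensers to functions is Maz'ya's truncation method \cite{Ma}.
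\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes the notation and states the results we quote. In Section \ref{sec:trace} we show that \eqref{U} forces a doubling property of a trace functional. The two characterizations and the Cantor examples are in Section \ref{sec:main}. Section \ref{sec:hardy} draws consequences for Hardy and Poincar\'e constants. Appendix \ref{sec:balls} contains the example of point 4.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Throughout, $1<p<\infty$ and $F=\R^N\setminus\Omega$. We assume that $\Omega$ and $F$ are not empty. Functions are real-valued and extended by zero, and $\|\cdot\|$ is the norm of $L^p(\R^N)$. We denote by $\Lip(G)$ the space of Lipschitz functions with compact support in $G$. ``Near $E$'' means in a neighborhood of $E$. For a measurable $k:(0,\infty)\to[0,\infty)$ we set
\[
|k|_s=\left(\int_0^\infty\big(t^{-s}k(t)\big)^p\,\frac{dt}{t}\right)^{\frac1p},\qquad\text{so that}\qquad|k(\lambda\,\cdot)|_s=\lambda^s\,|k|_s.
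\]

\subsection{The $K-$functional}
We use $K_\Omega(t,u)$ for every $u\in L^p(\R^N)$, with norms taken on $\R^N$, and we write $K=K_{\R^N}$. By mollification, the infimum may be taken over $\Lip(\Omega)$. We have
\begin{equation}\label{Kbasic}
\min\{1,\tau/t\}\,K_\Omega(t,u)\le K_\Omega(\tau,u)\le\min\{\|u\|,\tau\|\nabla u\|\},\qquad u\in\Lip(\Omega).
\end{equation}
By \cite[Propositions 4.1 and 4.6]{BS}, the norms $[u]_{W^{s,p}(\R^N)}$ and $\|u\|_{\X(\R^N)}$ are equivalent on $C^\infty_0(\R^N)$, with constants depending only on $N$ and $p$. Hence \eqref{U} is equivalent to the existence of $M\ge1$ such that
\begin{equation}\label{M}
|K_\Omega(\cdot,u)|_s\le M\,|K(\cdot,u)|_s\qquad\text{for all }0<s<1,\ u\in C^\infty_0(\Omega).
\end{equation}
By \eqref{Kbasic}, both sides are finite on $\Lip(\Omega)$ and continuous for the $W^{1,p}$ norm. Thus \eqref{M} extends to $u\in\Lip(\Omega)$. The constant $M$ is unchanged if $\Omega$ is translated or dilated.

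\subsection{Capacities}
We call $\varphi\in\Lip(\R^N)$ \emph{admissible} for a compact set $E$ if $0\le\varphi\le1$ and $\varphi=1$ near $E$. By truncation, admissible functions suffice to compute $\CC_t(E)$. The capacity $\cp_p(E,G)$ is the infimum of $\|\nabla\varphi\|^p$ over the admissible $\varphi\in\Lip(G)$. Both capacities are monotone and subadditive in $E$, and $\CC_{\lambda t}(\lambda E)=\lambda^N\CC_t(E)$.

The set $F$ is \emph{uniformly $p-$fat} if there is $c>0$ such that
\[
\cp_p\big(F\cap\oB_r(x),B_{2r}(x)\big)\ge c\,r^{N-p}\qquad\text{for all }x\in F,\ r>0.
\]
For $p>N$ this is always true, by Morrey's inequality. We will use a theorem of Lewis \cite{Le}, see also \cite{KLV}: \emph{a uniformly $p-$fat closed set is uniformly $q-$fat for some $1<q<p$}.

\section{A trace functional}\label{sec:trace}

For $f\in\Lip(\R^N)$, consider the convex set $\mathcal A(f)=\{g\in\Lip(\R^N):g=f\text{ near }F\}$ and define
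\[
P(t,f)=\inf_{g\in\mathcal A(f)}J(t,g),\qquad\text{where }J(t,g)=\|g\|+t\,\|\nabla g\|.
\]
The function $P(t,f)$ is non-decreasing in $t$, while $P(t,f)/t$ is non-increasing. In particular, $P(\cdot,f)$ is either identically zero or everywhere positive.

\begin{prop}\label{prop:three}
Assume \eqref{M}. There are $C_0\ge1$ and $0<\varepsilon\le1$, depending only on $p$ and $M$, such that $P=P(\cdot,f)$ satisfies
\begin{equation}\label{three}
P(t)\le C_0\,\delta^{\varepsilon s(1-s)}\,\Big(\delta^{-s}P(\delta t)+\delta^s\,P(t/\delta)\Big)
\end{equation}
for all $f\in\Lip(\R^N)$, $t>0$, $0<\delta<1$ and $0<s<1$.
\end{prop}

\begin{proof}
Set $\sigma=s(1-s)$, $w(t)=t^{-s}P(t)$ and $\|g\|_*=(p\sigma)^{1/p}\,|K(\cdot,g)|_s$. Since
\begin{equation}\label{integral}
\int_0^\infty\big(\tau^{-s}\min\{1,\tau/t\}\big)^p\,\frac{d\tau}{\tau}=\frac{t^{-sp}}{p\,\sigma},
\end{equation}
we get from \eqref{Kbasic} and \eqref{M}, for every $t>0$,
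\begin{equation}\label{star}
t^{-s}K_\Omega(t,u)\le M\,\|u\|_*\ \text{ for }u\in\Lip(\Omega),\qquad
\|g\|_*\le t^{-s}J(t,g)\ \text{ for }g\in\Lip(\R^N).
\end{equation}
\vskip.2cm\noindent
{\bf Step 1: two competitors.} Let $g,h\in\mathcal A(f)$, so that $u=h-g\in\Lip(\Omega)$. For $v\in\Lip(\Omega)$, the function $h-v=(u-v)+g$ belongs to $\mathcal A(f)$. Therefore $P(t)\le K_\Omega(t,u)+\|g\|+t\|\nabla h\|$, and by \eqref{star}
\begin{equation}\label{two}
w(t)\le M\big(\|g\|_*+\|h\|_*\big)+t^{-s}\|g\|+t^{1-s}\|\nabla h\|.
\end{equation}
If $a\le t\le b$, the right-hand side is at most $(M+1)\big(a^{-s}J(a,g)+b^{-s}J(b,h)\big)$. Hence
\begin{equation}\label{quasi}
w(t)\le(M+1)\big(w(a)+w(b)\big),\qquad 0<a\le t\le b.
\end{equation}
\vskip.2cm\noindent
{\bf Step 2: averaging.} Fix an integer $n\ge1$, put $t_j=t\,e^{j/\sigma}$ and take $W>\max_{|j|\le n}w(t_j)$. Choose $g_j\in\mathcal A(f)$ with $J(t_j,g_j)\le W\,t_j^s$. We use \eqref{two} with
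\[
g=\frac1n\sum_{j=1}^ng_{-j},\qquad h=\frac1n\sum_{j=1}^ng_j.
\]
Since $s\ge\sigma$ and $1-s\ge\sigma$, each of the last two terms in \eqref{two} is at most $(W/n)\sum_{j\ge1}e^{-j}\le W/n$. For the same reason, in the variable $y=\sigma\log(\tau/t)$ we have
\[
\tau^{-s}K(\tau,g_j)\le W\min\big\{(\tau/t_j)^{-s},(\tau/t_j)^{1-s}\big\}\le W\,e^{-|y-j|}.
\]
The function $\sum_{j=1}^ne^{-|y-j|}$ is bounded by $4$ and has integral $2n$. Thus
\[
\|h\|_*^p\le p\,(W/n)^p\,4^{p-1}\,2n,\qquad\text{whence}\qquad\|h\|_*\le5\,W\,n^{\frac1p-1},
\]
and the same holds for $g$. We obtain $w(t)\le12\,M\,n^{1/p-1}\,W$. As $p>1$, we can fix $n=n(p,M)$ such that $12\,M\,n^{1/p-1}\le1/e$. Then, for every $t>0$,
\[
w(t)\le\frac1e\,\sup\Big\{w(\tau):|\log(\tau/t)|\le n/\sigma\Big\}.
\]
\vskip.2cm\noindent
{\bf Step 3: iteration.} We apply the last inequality $k=\lfloor\sigma\log(1/\delta)/n\rfloor$ times and then use \eqref{quasi}:
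\[
w(t)\le e^{-k}\sup_{[\delta t,\,t/\delta]}w\le e\,(M+1)\,\delta^{\sigma/n}\,\big(w(\delta t)+w(t/\delta)\big).
\]
This is \eqref{three} with $C_0=e(M+1)$ and $\varepsilon=1/n$.
\end{proof}

We now eliminate $s$. The next lemma says that, once $P$ decays more slowly than linearly on a range of scales, it is almost constant on the following range, however long this is.

\begin{lm}[Doubling in the logarithmic scale]\label{lm:doubling}
Let $P:(0,\infty)\to(0,\infty)$ be non-decreasing, with $P(t)/t$ non-increasing. Assume \eqref{three} for all $t>0$, $0<\delta<1$ and $0<s<1$.
\begin{itemize}
\item[(a)] For $1/2\le\beta<1$ there is $A_\beta=A_\beta(C_0,\varepsilon)$ such that, for all $t>0$ and $0<\delta<1$,
\[
P(\delta t)\ge\delta^\beta P(t)\qquad\Longrightarrow\qquad P(\delta t)\le A_\beta\,P(\delta^2t).
\]
\item[(b)] For all $r>0$ and $0<\delta<1$,
\[
P(\delta r)+\delta\,P(r/\delta)\le2A_{1/2}\,\Big(P(\delta^2r)+\delta^2P(r/\delta^2)\Big).
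\]
\end{itemize}
\end{lm}

\begin{proof}
The function $\phi(\tau)=\log P(e^\tau)$ is non-decreasing and $1-$Lipschitz. For $h>0$ and $\tau\in\R$, consider the adjacent increments
\[
a=\phi(\tau+h)-\phi(\tau),\qquad b=\phi(\tau)-\phi(\tau-h),
\]
both in $[0,h]$. Let $\Phi(h)$ be the supremum of $b$ over all $\tau$ such that $a\le\beta h$, with $\Phi(h)=0$ if there is no such $\tau$. To prove (a), we have to bound $\Phi$.
\vskip.2cm\noindent
{\bf Step 1: contraction of the increments.} Put
\[
\gamma=\frac{1+\beta}{2},\qquad\mu=1-\frac{\varepsilon(1-\gamma)}{2},\qquad L=\frac{2\log(2C_0)}{1-\mu}.
\]
We claim that
\begin{equation}\label{contract}
a\le\gamma h\qquad\Longrightarrow\qquad b\le\mu\,a+(1-\mu)\,L.
\end{equation}
We may assume $b>0$. We use \eqref{three} with $t=e^\tau$, $\delta=e^{-h}$ and $s=(a+b)/(2h)$. Note that $0<s\le(1+\gamma)/2$. This choice makes the two terms on the right equal, and gives
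\[
1\le2C_0\,e^{-\varepsilon s(1-s)h}\,e^{(a-b)/2}.
\]
Since $2s(1-s)h=(a+b)(1-s)\ge a(1-\gamma)/2$, the claim follows.
\vskip.2cm\noindent
{\bf Step 2: a recursion for $\Phi$.} Fix an integer $m\ge2/(1-\gamma)$, and then an integer $k\ge1$ such that $n=mk$ satisfies $n\mu^k\le1/2$. Note that $n-2k\ge\gamma n$ and $\mu^k\le1/4$. We show that
\begin{equation}\label{recursion}
\Phi(nh)\le\frac12\,\Phi(h)+nL\qquad\text{for }h\ge4L.
\end{equation}
Take two adjacent intervals of length $nh$, such that the increment of $\phi$ on the right one is at most $\beta nh$. Divide their union into $2n$ intervals of length $h$, and call $d_1,\dots,d_{2n}$ the increments, numbered from right to left. There is $j\le n-2k$ with $d_j\le\gamma h$, since otherwise $d_1+\dots+d_n>\gamma^2nh\ge\beta nh$. As $L\le\gamma h$, repeated use of \eqref{contract} gives $d_i\le\gamma h$ for all $i\ge j$, and
\[
d_{i+l}\le\mu^l\,d_i+L\qquad\text{for }j\le i\le i+l\le2n.
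\]
In particular $d_{n-k}\le\mu^kh+L\le h/2\le\beta h$, so that $d_{n-k+1}\le\Phi(h)$ by the definition of $\Phi$. Consequently $d_i\le\mu^k\Phi(h)+L$ for $n<i\le2n$. Summing over these $i$, we get \eqref{recursion}.

For $h\le4nL$ we have $\Phi(h)\le h\le4nL$. By \eqref{recursion} and induction, $\Phi(h)\le4nL$ for every $h$. This proves (a).
\vskip.2cm\noindent
{\bf Step 3: proof of (b).} Suppose that $P(\delta r)\ge\delta P(r/\delta)$. We apply (a) with $\beta=1/2$, $t=r/\delta$ and $\delta^2$ in place of $\delta$. This gives $P(\delta r)\le A_{1/2}P(\delta^3r)\le A_{1/2}P(\delta^2r)$, and (b) follows. In the opposite case, we apply the same argument to $\widetilde P(t)=(t/r)\,P(r^2/t)$. This function satisfies the assumptions of the lemma, as one sees by exchanging $s$ and $1-s$. Replacing $P$ by $\widetilde P$ exchanges the two terms on each side of (b).
\end{proof}

For the converse implications, we will use the following observation.

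\begin{lm}[Absorption]\label{lm:absorb}
Let $0<s<1$, $A\ge1$, $\theta>0$ and $0\le X<\infty$. Let $k$ and $k_\delta$ be non-negative measurable functions on $(0,\infty)$ such that, for all $0<\delta<1$,
\[
k_\delta\le A\,(k_{\delta^2}+k)\qquad\text{and}\qquad\delta^\theta X\le|k_\delta|_s\le2\,\delta^\theta X.
\]
Then $X\le C\,|k|_s$, with $C$ depending only on $A$.
\end{lm}

\begin{proof}
By iteration, $k_\delta\le A^nk_{\delta^{2^n}}+nA^nk$. With $\delta=e^{-1/\theta}$, this gives
\[
e^{-1}X\le2A^ne^{-2^n}X+nA^n|k|_s.
\]
It remains to choose $n=n(A)$ such that $2A^ne^{-2^n}\le1/(2e)$.
\end{proof}

\section{Uniform comparison of the norms}\label{sec:main}

\subsection{General sets}
We first express $K_\Omega$ through capacities of level sets.

\begin{lm}\label{lm:levels}
For $f\in\Lip(\R^N)$ and $j\in\mathbb Z$, set $E_j=\{|f|\ge2^j\}$, $G_j=\{|f|>2^{j-1}\}$ and
\[
S(t)=\Big(\sum_{j\in\mathbb Z}2^{jp}\,\CC_t(F\cap E_j)\Big)^{\frac1p}.
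\]
Then, with $C=C(p)$,
\[
K_\Omega(t,f)\le4\,S(t)+t\|\nabla f\|,\qquad S(t)\le C\,\big(K_\Omega(t,f)+t\|\nabla f\|\big),
\]
and
\[
\sum_{j\in\mathbb Z}2^{jp}\,\cp_p(E_j,G_j)\le8^p\,\|\nabla f\|^p.
\]
\end{lm}

\begin{proof}
We may assume $f\not\equiv0$. Let $m$ be a large integer. For the finitely many $j\ge-m$ with $E_j\ne\emptyset$, take $\varphi_j$ admissible for $F\cap E_j$, and put $\psi=\max_j2^{j+1}\varphi_j$. Then $|f|<2^{-m}+\psi$ on $F$, so that
\[
v=\mathrm{sign}(f)\,\big(|f|-2^{-m}-\psi\big)_+\in\Lip(\Omega).
\]
We have $|f-v|\le\min\{|f|,2^{-m}\}+\psi$ and $|\nabla v|\le|\nabla f|+|\nabla\psi|$, while
\[
\|\psi\|^p+t^p\|\nabla\psi\|^p\le\sum_j2^{(j+1)p}\big(\|\varphi_j\|^p+t^p\|\nabla\varphi_j\|^p\big).
\]
We optimize in $\varphi_j$ and let $m\to\infty$, to get the first inequality.

For the second one, let $v\in\Lip(\Omega)$ and $g=f-v$. The function $g_j=\min\{1,(2^{2-j}|g|-1)_+\}$ is admissible for $F\cap E_j$. It vanishes where $|g|\le2^{j-2}$, and its gradient vanishes almost everywhere outside $\{2^{j-2}<|g|<2^{j-1}\}$. Hence $\sum_j2^{jp}\|g_j\|^p\le C\|g\|^p$ and $\sum_j2^{jp}\|\nabla g_j\|^p\le4^p\|\nabla g\|^p$. Thus $S(t)\le C\,J(t,f-v)$, and we take the infimum over $v$.

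The last inequality follows in the same way, by using $\min\{1,(2^{3-j}|f|-5)_+\}\in\Lip(G_j)$.
\end{proof}

\begin{thm}[Characterization I: general sets]\label{thm:general}
Let $1<p<\infty$ and let $\Omega\subset\R^N$ be open. Then \eqref{U} holds if and only if \eqref{C} holds. Each of the constants $C$ and $A$ can be bounded in terms of the other one, $N$ and $p$.
\end{thm}

\begin{proof}
{\bf Necessity.} Let $f\in\Lip(G)$ be admissible for $E$. Every $g\in\mathcal A(f)$ equals $1$ near $F\cap E$. On the other hand, $f\varphi\in\mathcal A(f)$ whenever $\varphi$ is admissible for $F\cap\overline G$. Therefore
\[
\CC_t(F\cap E)^{\frac1p}\le P(t,f)\le2\,\CC_t(F\cap\overline G)^{\frac1p}+t\,\|\nabla f\|\qquad\text{for all }t>0.
\]
If $P(\cdot,f)\equiv0$, the left-hand side of \eqref{C} vanishes. Otherwise, Proposition \ref{prop:three} and Lemma \ref{lm:doubling}(b) give
\[
\QQ_{r,\delta}(F\cap E)^{\frac1p}\le2A_{1/2}\,\Big(4\,\QQ_{r,\delta^2}(F\cap\overline G)^{\frac1p}+2r\,\|\nabla f\|\Big).
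\]
Taking the infimum over $f$, we obtain \eqref{C}.
\vskip.2cm\noindent
{\bf Sufficiency.} Let $u\in C^\infty_0(\Omega)$ and $f\in\Lip(\R^N)$. We apply \eqref{C} to the pairs $(E_j,G_j)$ of Lemma \ref{lm:levels}, multiply by $2^{jp}$ and sum. Since $\overline{G_j}\subset E_{j-1}$, we find
\begin{equation}\label{SS}
S(\delta r)+\delta\,S(r/\delta)\le C\,A^{\frac1p}\Big(S(\delta^2r)+\delta^2S(r/\delta^2)+r\|\nabla f\|\Big).
\end{equation}
Set $R(t)=\|u-f\|+t\|\nabla f\|$. As $|K_\Omega(t,u)-K_\Omega(t,f)|\le\|u-f\|$, Lemma \ref{lm:levels} yields
\[
K_\Omega(t,u)\le4\,S(t)+R(t),\qquad S(t)\le C\,\big(K_\Omega(t,u)+R(t)\big).
\]
Moreover, $R(\lambda r)+\lambda R(r/\lambda)\le2R(r)$ for all $0<\lambda<1$. We insert these bounds in \eqref{SS} and take the infimum over $f$. For
\[
k_\delta(r)=K_\Omega(\delta r,u)+\delta\,K_\Omega(r/\delta,u),
\]
this gives $k_\delta(r)\le C\,A^{1/p}\big(k_{\delta^2}(r)+K(r,u)\big)$, with $C=C(p)$.

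Let $X=|K_\Omega(\cdot,u)|_s$, which is finite. The two summands of $k_\delta$ have norms $\delta^sX$ and $\delta^{1-s}X$. Thus Lemma \ref{lm:absorb} applies with $\theta=\min\{s,1-s\}$, and gives \eqref{M}.
\end{proof}

\subsection{From capacities to volumes}
Let $d(y)=\mathrm{dist}(y,F)$. For $u\in C^\infty_0(\Omega)$ we set
\[
H(t)=\|u\|_{L^p(\{d<t\})}.
\]
This function is bounded and vanishes for small $t$, so that $|H|_s<\infty$.

\begin{lm}\label{lm:H}
For every $t>0$ we have
\begin{equation}\label{KH}
K_\Omega(t,u)\le4\,K(t,u)+3\,H(t).
\end{equation}
Moreover, let $0<t,t'\le r$ and $A\ge1$ be such that $V_t(F\cap\oB_r(x))\le A\,V_{t'}(F\cap\oB_{2r}(x))$ for all $x\in F$. Then
\begin{equation}\label{HH}
H(t)\le C\,A^{\frac1p}\,\big(H(t')+K(r,u)\big),\qquad C=C(N,p).
\end{equation}
\end{lm}

\begin{proof}
For $f\in\Lip(\R^N)$, the function $v=f\min\{1,(2d/t-1)_+\}$ belongs to $\Lip(\Omega)$, and
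\[
\|u-v\|+t\|\nabla v\|\le\|u-f\|+t\|\nabla f\|+3\,\|f\|_{L^p(\{d<t\})}.
\]
The last norm is at most $H(t)+\|u-f\|$, which proves \eqref{KH}.

Let $\{x_i\}$ be a maximal $r-$separated subset of $F$. The balls $B_i=B_{3r}(x_i)$ have bounded overlap. Call $a_i$ the mean of $u$ on $B_i$, and $o_i=\|u-a_i\|_{L^p(B_i)}$. By Poincar\'e's inequality, $o_i\le2\|u-f\|_{L^p(B_i)}+Cr\|\nabla f\|_{L^p(B_i)}$ for every $f$. Hence $\sum_io_i^p\le C\,K(r,u)^p$.

Let $T_i$ be the $t-$neighborhood of $F\cap\oB_r(x_i)$, and $T_i'$ the $t'-$neighborhood of $F\cap\oB_{2r}(x_i)$. Both lie in $B_i$, and $|T_i|\le A|T_i'|$. Thus
\[
\|u\|_{L^p(T_i)}\le o_i+|a_i|\,|T_i|^{\frac1p}\le o_i+A^{\frac1p}\big(o_i+\|u\|_{L^p(T_i')}\big).
\]
The sets $T_i$ cover $\{d<t\}$, and $T_i'\subset\{d<t'\}$. Summing the $p-$th powers gives \eqref{HH}.
\end{proof}

\begin{thm}[Characterization II: volumes]\label{thm:volume}
For an open set $\Omega\subset\R^N$, the following are equivalent:
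\begin{itemize}
\item[(i)] \eqref{U} holds for every $1<p<\infty$;
\item[(ii)] \eqref{U} holds for one exponent $p$ such that $F$ is uniformly $p-$fat, for instance for one $p>N$;
\item[(iii)] condition \eqref{V} holds.
\end{itemize}
In this case, the constant in \eqref{U} depends only on $N$, $p$ and the constant $A$ of \eqref{V}.
\end{thm}

\begin{proof}
It is clear that (i) implies (ii).
\vskip.2cm\noindent
{\bf (iii) implies (i).} By \eqref{HH}, we have $H(\delta r)\le CA^{1/p}\big(H(\delta^2r)+K(r,u)\big)$ for all $r>0$ and $0<\delta<1$. Lemma \ref{lm:absorb}, with $k_\delta=H(\delta\,\cdot)$, $\theta=s$ and $X=|H|_s$, gives
\begin{equation}\label{hardyH}
|H|_s\le C(N,p,A)\,|K(\cdot,u)|_s.
\end{equation}
Together with \eqref{KH}, this proves \eqref{M}.
\vskip.2cm\noindent
{\bf (ii) implies (iii).} By Lewis' theorem, $F$ is uniformly $q-$fat for some $1<q<p$. The constants below depend only on $N$, $p$, $q$, $M$ and the two fatness constants. These are invariant under translations and dilations, so it is enough to prove \eqref{V} for $x=0\in F$ and $r=1$.

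Fix $f\in\Lip(B_2(0))$ with $0\le f\le1$, $f=1$ on $B_{3/2}(0)$ and $|\nabla f|\le4$, and write $P=P(\cdot,f)$. We claim that, for $0<t<1$,
\begin{equation}\label{PV}
c\,t^q\le V_t\big(F\cap\oB_1(0)\big)\le C\,P(t)^p\qquad\text{and}\qquad P(t)^p\le C\,V_t\big(F\cap\oB_2(0)\big).
\end{equation}
For $i=1,2$, let $\varphi_i=\min\big\{1,\big(2-2\,\mathrm{dist}(\cdot,F\cap\oB_i(0))/t\big)_+\big\}$. Testing the $q-$fatness with $\varphi_1$ gives the first inequality. The competitor $f\varphi_2\in\mathcal A(f)$ gives the last one.

For the middle one, let $y_1,\dots,y_n$ be a maximal $t-$separated subset of $F\cap\oB_1(0)$, so that $V_t(F\cap\oB_1(0))\le C\,n\,t^N$. Any $g\in\mathcal A(f)$ equals $1$ near $F\cap\oB_{t/4}(y_i)$. We multiply $g$ by a cut-off function supported in $B_{t/2}(y_i)$ and use the $p-$fatness, to get
\[
c\,t^N\le\int_{B_{t/2}(y_i)}\big(|g|^p+t^p|\nabla g|^p\big)\,dx.
\]
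These balls are disjoint, so summing over $i$ completes the proof of \eqref{PV}.

Let $\beta=(1+q/p)/2$. Since $P(1)\le J(1,f)\le C$ and $\beta>q/p$, by \eqref{PV} there is $\delta_0>0$ such that $P(\delta)\ge\delta^\beta P(1)$ for $\delta\le\delta_0$. For these $\delta$, Proposition \ref{prop:three} and Lemma \ref{lm:doubling}(a) give $P(\delta)\le A_\beta P(\delta^2)$. For $\delta>\delta_0$, we have $P(\delta)\le P(\delta^2)/\delta_0$ by the monotonicity of $P(t)/t$. In both cases, \eqref{V} follows from \eqref{PV}.
\end{proof}

The easy half of the theorem already contains the cases treated in \cite{BS}, and removes the dependence on the eccentricity.

\begin{coro}[Convex and Lipschitz sets]\label{coro:convex}
If \eqref{density} holds, in particular if $\Omega$ is bounded and Lipschitz, then \eqref{U} holds for every $1<p<\infty$. If $\Omega$ is convex, bounded or not, it holds with $C=C(N,p)$.
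\end{coro}

\begin{proof}
We have $V_{\delta r}(F\cap\oB_r(x))\le|B_{2r}(x)|$ and $V_{\delta^2r}(F\cap\oB_{2r}(x))\ge|F\cap B_{2r}(x)|$. Thus \eqref{density} implies \eqref{V}. If $\Omega$ is convex, every $x\in F$ lies in a closed half-space contained in $F$, and we can take $A=2$.
\end{proof}

\subsection{Cantor sets}
Let $\{m_k\}_{k\ge0}$ be strictly decreasing, with $m_0=1$ and $m_{k+1}\ge m_k/2$, and set $\ell_k=2^{-k}m_k$. Starting from $[0,1]^N$, we replace each cube of generation $k$ by its $2^N$ corner cubes of side $\ell_{k+1}$. Let $\Gamma$ be the resulting Cantor set, which has measure $\lim_k m_k^N$, and let
\[
\Omega=(-1,2)^N\setminus\Gamma.
\]
For $0<t\le1$, define $k(t)$ by $\ell_{k(t)+1}<t\le\ell_{k(t)}$. If $x\in\Gamma$, $0<t\le r<1$, $j=k(r)$ and $k=k(t)$, then
\begin{equation}\label{cantor}
2^{k-j-1}\le\frac rt\le4^{k-j+1}\qquad\text{and}\qquad V_t\big(F\cap\oB_r(x)\big)\simeq2^{N(k-j)}\ell_k^N\simeq r^N\Big(\frac{m_k}{m_j}\Big)^N,
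\end{equation}
with constants depending only on $N$. Indeed, $\oB_r(x)$ lies in $(-1,2)^N$ and meets a bounded number of cubes of generation $j$. It contains a cube of generation $j+j_0$, with $j_0=j_0(N)$, and the vertices of all cubes belong to $\Gamma$. If instead $x\in F\setminus\Gamma$, or if $x\in\Gamma$ and $r\ge1$, we have
\begin{equation}\label{large}
|F\cap\oB_{2r}(x)|\ge c\,r^N.
\end{equation}

\begin{exa}[Density is not necessary]\label{exa:good}
Take $m_k=1/(k+1)$. Then $|\Gamma|=0$, so \eqref{density} fails at every point of $\Gamma$. For $r<1$, let $k=k(\delta r)$ and $k'=k(\delta^2r)$. By \eqref{cantor}, $2^{k'-k-1}\le1/\delta\le4^{k+1}$. Hence $k'\le3k+3$ and $m_{k'}\ge m_k/4$. Now \eqref{cantor} and \eqref{large} give \eqref{V}. Thus \eqref{U} holds for every $p$.
\end{exa}

\begin{exa}[Equivalence for each $s$ is not sufficient]\label{exa:bad}
Take $m_k=2^{-\sqrt k}$, so that $m_k/m_j\ge2^{-\sqrt{k-j}}$ for $k\ge j$. Fix $s$ and $p$. By \eqref{cantor} and \eqref{large}, we can use \eqref{HH} with $t=r$, $t'=\delta r$ and $A=C\delta^{-sp/2}$, where $C=C(N,s,p)$. This gives
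\[
|H|_s\le C\,\delta^{s/2}\,|H|_s+C\,\delta^{-s/2}\,|K(\cdot,u)|_s.
\]
For small $\delta$ we absorb the first term, as is customary for Hardy inequalities (compare \cite{DV}). By \eqref{KH}, we get $\X(\Omega)=\D(\Omega)$ for all $s$ and $p$.

Now let $x=0$, $r=1/4$, $k=k(\delta r)$ and $k'=k(\delta^2r)$. By \eqref{cantor}, $4^{k'-k+1}\ge1/\delta\ge c\,2^k$. Hence $k'\ge3k/2-C$, and $m_k/m_{k'}\to\infty$ as $\delta\to0$. Thus \eqref{V} fails.

To conclude that \eqref{U} fails for \emph{every} $p$, we check that $F$ is uniformly $p-$fat. It is enough to consider $x\in\Gamma$ and $r\le3$, since otherwise $F\cap\oB_r(x)$ contains a ball of radius $r/4$. Then $\oB_r(x)$ contains a cube of some generation $i$, with $\ell_i\simeq r$. For $k\ge i$, let $U_k$ be the union of its subcubes of generation $k$. Let $g\in\Lip(B_{2r}(x))$ be admissible for $F\cap\oB_r(x)$, and let $\bar g_k$ be its mean on $U_k$. Poincar\'e's inequality on each cube of $U_k$ and H\"older's inequality give
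\begin{equation}\label{telescope}
|\bar g_{k+1}-\bar g_k|\le C\,\ell_k\,|U_k|^{-\frac1p}\,\|\nabla g\|.
\end{equation}
We have $|U_k|=\ell_i^N(m_k/m_i)^N$, and $\bar g_k=1$ for large $k$. Also $\bar g_i\le Cr^{1-N/p}\|\nabla g\|$, by Poincar\'e's inequality in $\Lip(B_{2r}(x))$. Therefore
\[
1\le C\,r^{1-\frac Np}\,\|\nabla g\|\,\sum_{n\ge0}2^{-n+N\sqrt n/p},
\]
as required. The same computation shows that $F$ is uniformly $p-$fat in Example \ref{exa:good}, so that $\Gamma$ has positive capacity there.
\end{exa}

\section{Hardy and Poincar\'e constants}\label{sec:hardy}

Let $\lambda^1_p(\Omega)$ and $\lambda^s_p(\Omega)$ be the infima of $\|\nabla u\|^p$ and of $[u]^p_{W^{s,p}(\R^N)}$ over all $u\in C^\infty_0(\Omega)$ with $\|u\|=1$.

\begin{coro}
Let $1<p<\infty$ and assume \eqref{V}. There is $C=C(N,p,A)$ such that, for all $0<s<1$,
\[
\big(\lambda^1_p(\Omega)\big)^s\le C\,s\,(1-s)\,\lambda^s_p(\Omega)
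\]
and
\begin{equation}\label{hardy}
\int_\Omega\frac{|u|^p}{d^{sp}}\,dx\le C\,s\,[u]^p_{W^{s,p}(\R^N)},\qquad u\in C^\infty_0(\Omega).
\end{equation}
Conversely, if $F$ is uniformly $p-$fat and \eqref{hardy} holds for all $s$ with one constant $C$, then \eqref{V} holds.
\end{coro}

\begin{proof}
The triangle inequality gives $K_\Omega(t,u)\ge\min\{1,t\,\lambda^1_p(\Omega)^{1/p}\}\,\|u\|$. The first estimate then follows from \eqref{integral} and \eqref{U}. By Fubini's theorem, the left-hand side of \eqref{hardy} equals $sp\,|H|_s^p$. Thus \eqref{hardy} is a restatement of \eqref{hardyH}. Conversely, \eqref{hardy} and \eqref{KH} imply \eqref{U}, and Theorem \ref{thm:volume} applies.
\end{proof}

\begin{rem}
The first estimate is proved in \cite[Theorem 6.1]{BS} for convex sets and bounded Lipschitz sets, together with the opposite inequality for all open sets. For convex sets, \eqref{hardy} is known with the better factor $s(1-s)$, see \cite{BC}.
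\end{rem}

\appendix

\section{Balls are not enough}\label{sec:balls}

Here $1<p<N$, and we write $\cp(E)=\cp_p(E,\R^N)$. From the definitions,
\[
|E|+r^p\,\cp(E)\le\QQ_{r,\delta}(E)\le2\,\CC_r(E).
\]
Hence the inequality \eqref{ballsOK} below implies \eqref{C} for all the pairs $E=\oB_R(x)$, $G=B_{2R}(x)$.

\begin{prop}\label{prop:balls}
Let $1<p<N$. There is an open set $\Omega\subset\R^N$ for which \eqref{U} fails, although
\begin{equation}\label{ballsOK}
\CC_t\big(F\cap\oB_R(x)\big)\le C\,\Big(|F\cap\oB_{2R}(x)|+t^p\,\cp\big(F\cap\oB_{2R}(x)\big)\Big)
\end{equation}
for all $x\in\R^N$ and $R,t>0$.
\end{prop}

\begin{proof}
The constants $c,C$ depend only on $N$ and $p$. We use the standard facts $\cp(\oB_\varrho)=c\,\varrho^{N-p}$ and $\CC_t(\oB_\varrho)\le C(\varrho^N+t^p\varrho^{N-p})$. A cut-off and Sobolev's inequality also give
\begin{equation}\label{sob}
\CC_t(E)\le C\,t^p\,\cp(E)\qquad\text{for }E\subset[0,1]^N,\ t\ge1.
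\end{equation}
\vskip.2cm\noindent
{\bf Step 1: the building block.} Let $0<\eta<1/2$ be small, and set
\[
s=1-\eta,\qquad\lambda=2^{-N/(N-sp)},\qquad\rho=e^{-1/(2N\eta)}.
\]
The number $\lambda$ stays in a compact subset of $(0,1/2)$. Consider the corner Cantor set in $[0,1]^N$ with sides $\ell_j=\lambda^j$. The cubes of generation $j$ have total volume $\lambda^{spj}$. For each $j\ge0$, we add a closed ball of radius $\rho\lambda^j$ at the center of each of these cubes. We call $Z$ the resulting compact set, and $\kappa=\cp(Z)$.

For every $n$ we have $Z=Y_n\cup Z_n$. Here $Y_n$ consists of the balls of generations $j<n$, and $Z_n$ consists of $2^{Nn}$ translates of $\lambda^nZ$. All these pieces are at mutual distance at least $c\lambda^n$.

Let $g$ be admissible for $Z$, and $\bar g_j$ its mean on the cubes of generation $j$. As in \eqref{telescope}, $|\bar g_{j+1}-\bar g_j|\le C\lambda^{\eta j}\|\nabla g\|$. Also $\bar g_0\le C\|\nabla g\|$, by Sobolev's inequality. Summing, we find
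\begin{equation}\label{kappa}
c\,\eta^p\le\kappa\le C.
\end{equation}
Let $b_n$ be the sum of standard cut-off functions, equal to $1$ near the balls of $Y_n$ and supported in their doubles. For small $\eta$, these doubles are pairwise disjoint and do not meet $Z_n$. We have
\begin{equation}\label{bumps}
\|b_n\|^p\le C\rho^N,\qquad\|\nabla b_n\|^p\le C\rho^{N-p}\sum_{j<n}\lambda^{-\eta pj}\le C\,\frac{\rho^{N-p}}{\eta}\,\lambda^{-\eta pn}.
\end{equation}
By \eqref{kappa}, $\rho^{N-p}/\eta=o(\kappa)$ as $\eta\to0$. Finally, subadditivity, scaling and \eqref{sob} give
\begin{equation}\label{Zn}
\CC_{\lambda^n}(Z_n)\le C\,\kappa\,\lambda^{spn}.
\end{equation}
\vskip.2cm\noindent
{\bf Step 2: the block satisfies \eqref{ballsOK}.} By \eqref{bumps} and \eqref{Zn}, we have $\CC_t(Z)\le C(\rho^N+\kappa\,t^{sp})$ for $t=\lambda^n$, and thus for all $0<t\le1$. If $t\ge e^{-1/\eta}$, then $t^{sp}\le e^pt^p$. Otherwise $t^{sp}\le\rho^N$. Since $\rho^N\le C|Z|$, and using \eqref{sob} for $t\ge1$, we obtain
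\begin{equation}\label{block}
\CC_t(Z)\le C\,\big(|Z|+t^p\,\cp(Z)\big)\qquad\text{for all }t>0.
\end{equation}
By scaling, the same holds for all dilates of $Z$.

Given $x$ and $R$, let $n\ge0$ be the least integer with $\sqrt N\lambda^n\le R$. Only a bounded number of pieces of $Y_n\cup Z_n$ meet $\oB_R(x)$, so it is enough to prove \eqref{ballsOK} with $F$ replaced by one of them. A piece of $Z_n$ which meets $\oB_R(x)$ lies in $\oB_{2R}(x)$, and \eqref{block} applies. Now let $B$ be a ball of $Y_n$ which meets $\oB_R(x)$, and let $\varrho$ be the smaller of the two radii. Then $B\cap\oB_R(x)$ lies in a ball of radius $\varrho$, while $B\cap\oB_{2R}(x)$ contains a ball of radius $\varrho/2$. The estimates for balls apply. Thus $Z$ satisfies \eqref{ballsOK}, uniformly in $\eta$.
\vskip.2cm\noindent
{\bf Step 3: the set.} Take blocks $Z^{(k)}$ with small parameters $\eta_k\to0$, and put
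\[
F=\bigcup_{k\ge1}F_k,\qquad F_k=x_k+Z^{(k)},\qquad x_k=10^{k+1}\sqrt N\,\mathbf e_1.
\]
Let $\zeta_k$ be admissible for $F_k$ and supported in $B_{|x_k|/4}(x_k)$, with $|\nabla\zeta_k|\le C/|x_k|$. These balls are disjoint. By Hardy's inequality $\|g/|x|\|\le C\|\nabla g\|$, we get $\sum_k\|\nabla(\zeta_kg)\|^p\le C\|\nabla g\|^p$ for $g\in\Lip(\R^N)$. Hence $\sum_k\cp(F_k\cap E)\le C\,\cp(F\cap E)$ for every compact $E$. Summing the estimates of Step 2, we obtain \eqref{ballsOK} for $F$.
\vskip.2cm\noindent
{\bf Step 4: failure of \eqref{U}.} Suppose that \eqref{U} holds for $\Omega=\R^N\setminus F$, and let $C_0,\varepsilon$ be given by Proposition \ref{prop:three}. Fix $L\ge1$. Translate a block with very small $\eta$ back to $[0,1]^N$, and set $n=\lceil L/\eta\rceil$ and $\delta=\lambda^n$. By \eqref{kappa} and \eqref{bumps}, we can choose the block so that
\[
\cp(Y_n)\le\|\nabla b_{2n}\|^p\le\kappa/2.
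\]
Let $\zeta\in\Lip((-1,2)^N)$ be a fixed function admissible for $[0,1]^N$, and let $f=\zeta-b_{2n}$. Then $f=1$ near $Z_{2n}$, and $f=0$ near the rest of $F$. If $\varphi$ is admissible for $Z_{2n}$, then $f\varphi\in\mathcal A(f)$. Hence
\[
\CC_t(Z_{2n})\le P(t,f)^p\le C\,\big(\CC_t(Z_{2n})+t^p\kappa\big)\qquad\text{for }0<t\le1.
\]
By \eqref{sob} and \eqref{Zn}, we get $P(1,f)^p\le C\kappa$ and $P(\delta^2,f)^p\le C\kappa\,\delta^{2sp}$.

On the other hand, $Z_{2n}$ consists of $2^{Nn}$ translates of $\delta Z_n$, at mutual distance at least $c\delta$. Using cut-off functions with disjoint supports and gradients bounded by $C/\delta$, we obtain
\[
P(\delta,f)^p\ge\CC_\delta(Z_{2n})\ge c\,2^{Nn}\delta^N\,\CC_1(Z_n)\ge c\,\delta^{sp}\big(\kappa-\cp(Y_n)\big)\ge\frac c2\,\kappa\,\delta^{sp}.
\]
We insert these three bounds in \eqref{three} with $t=\delta$, and find
\[
1\le C\,C_0\,\delta^{\varepsilon s\eta}\le C\,C_0\,2^{-\varepsilon L/2}.
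\]
For large $L$, this is a contradiction.
\end{proof}

\end{document}
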